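\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Int}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Commuting Vector Fields and Handle Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an $h$-principle for smooth actions of $\R^k$. If $W$ is a compact
$n$-manifold built from handles of index at most $n-k$ then every field of
$k$-frames on the interior of $W$ is homotopic to the generators of a free
action of $\R^k$. This determines the rank of the interior, in the sense of
Milnor, whenever $w_{n-k}(W) \neq 0$. We also show that every closed manifold
has a smooth $\R^k$-action which is free outside a complex of dimension $k-1$.
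If the manifold is $(k-1)$-connected, with $k \ge 2$ and $n \ge 6$, the complex
can be replaced by one point. The proof combines an abelian action attached to
a triangulation with discrete Morse theory.
\end{abstract}

\section{Introduction}

The \emph{span} of a smooth manifold is the largest number of vector fields
that are linearly independent at every point. The \emph{rank} is the largest
$k$ for which there is a smooth locally free action of $\R^k$. In other words,
the vector fields are also required to be complete and to commute. The span is
a matter of homotopy theory. The problem of finding the rank, and of deciding
when it equals the span, goes back to Milnor.

Most of the classical results are obstructions. Lima \cite{Lima} showed that
$S^3$ has rank one, and Rosenberg \cite{Rosenberg} did the same for
$S^2 \times S^1$. Closed orientable $n$-manifolds of rank $n-1$ were described
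by Rosenberg, Roussarie and Weil \cite{RRW} for $n=3$, and by Chatelet and
Rosenberg \cite{CR} in general. Molino and Turiel \cite{MT} and, more recently,
Turiel \cite{Turiel} proved that actions of $\R^k$ must have orbits of small
dimension under topological hypotheses. On the side of existence, Hirsch
\cite{Hirsch} constructed effective actions of $\R^k$ on all manifolds of
dimension at least two, but these need not be locally free anywhere. Zung and
Minh \cite{ZM} studied actions of $\R^n$ on $n$-manifolds with nondegenerate
singularities.

We remark that the usual flexibility theorems for open manifolds do not give
actions. Phillips \cite{Phillips} and Haefliger \cite{Haefliger} produce
submersions and foliations by shrinking the manifold into a neighborhood of a
spine. Shrinking destroys completeness. A single vector field can be made
complete by rescaling, but rescaling several of them destroys commutativity.

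By a \emph{$k$-frame} on a manifold $N$ we mean a continuous injective bundle
map $N \times \R^k \to TN$, written $\xi \mapsto X_\xi$. A locally free action
of $\R^k$ has a $k$-frame, given by its generators. Our main result is the
following.

\begin{theorem} \label{main}
Let $1 \le k \le n$. Let $W$ be a compact smooth $n$-manifold that has a handle
decomposition in which every handle has index at most $n-k$. Then every
$k$-frame on $\Int W$ is homotopic to the $k$-frame of a smooth free action of
$\R^k$. The action can be chosen to extend smoothly to $W$, with generators
that vanish to infinite order along $\partial W$.
\end{theorem}

The Stiefel manifold of $k$-frames in $\R^n$ is $(n-k-1)$-connected. Thus the
hypothesis describes the range in which $k$-frames exist for dimensional
reasons alone. Theorem \ref{main} says that in this whole range, completeness
and commutativity cost nothing. There is no condition on the fundamental group
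or on the size of $n-k$. As a $(k+1)$-frame forces $w_{n-k}$ to vanish, we
obtain the following.

\begin{corollary} \label{rank}
With $W$ as in Theorem \ref{main}, the rank of $\Int W$ is at least $k$. If the
Stiefel--Whitney class $w_{n-k}(W)$ is nonzero then the rank and the span of
$\Int W$ both equal $k$.
\end{corollary}

On a closed manifold, $k$ generic vector fields become dependent along a set of
dimension $k-1$. Our second result says that commuting vector fields can do
equally well.

\begin{theorem} \label{closed}
Let $M$ be a closed smooth $n$-manifold and let $1 \le k \le n$.

\noindent a. For any smooth triangulation of $M$, there is a smooth action of
$\R^k$ on $M$ that fixes the $(k-1)$-skeleton pointwise and is free on its
complement.

\noindent b. If $n \ge 6$, $k \ge 2$ and $M$ is $(k-1)$-connected then there is
a smooth action of $\R^k$ on $M$ that fixes one point and is free on its
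complement.
\end{theorem}

To our knowledge these statements are new for $k \ge 2$. They fall short of a
complete solution of the rank problem. We do not decide when the rank of a
closed manifold equals its span, and Theorem \ref{main} says nothing when
handles of index greater than $n-k$ are needed.

We now describe the method. Let $V$ be the vertex set of a triangulation. The
group $\R^V$ acts continuously by rescaling the barycentric coordinates, and
the orbits are the open simplices. On each simplex this is the familiar action
on the nonnegative part of a projective space \cite[Chapter 4]{Fulton}. A
generic $k$-dimensional subgroup acts freely off the $(k-1)$-skeleton. There
are two difficulties.

The first is that this action is not smooth. We replace the triangulation by a
system of submersions with nested flat connections, and lift a model action
whose generators vanish to infinite order at the faces. The connections are
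built in the manner of Mather's control data \cite{Mather} and Thurston's
civilized structures \cite{Thurston}. Flattening vector fields by an iterated
exponential is a known device in one variable; see Tsuboi \cite{Tsuboi}. The
model action is normalized by a dilation, and this extra symmetry lets us slow
the action down at infinity.

The second difficulty is that deleting the $(k-1)$-skeleton changes the
manifold. Discrete Morse theory \cite{Forman,Gallais,Benedetti} shows that
under the hypothesis of Theorem \ref{main}, the skeleton lies in a subcomplex
that collapses to the boundary. Deleting that subcomplex changes nothing.

Section \ref{prelim} contains three general lemmas. In Section \ref{action} we
attach a smooth action to a triangulation. In Section \ref{free} we study an
open set on which it is free. The theorems are proved in Section \ref{proofs},
which ends with some examples.

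\section{Approximation and Stretching} \label{prelim}

In this section we record a smoothing lemma for Lipschitz functions, and a
criterion for an open subset to be diffeomorphic to the whole manifold. We
apply the criterion to simplicial collapses. The arguments are standard, but we
include them in the form that will be used. Manifolds in this section have no
boundary.

\begin{lemma} \label{smoothing}
Let $u$ be a locally Lipschitz function on a manifold $N$ and let
$Y_1, \ldots, Y_m$ be continuous vector fields. Suppose that on an open set
$O$, each $Y_i u$ agrees almost everywhere with a continuous function $u_i$.
Given $\epsilon > 0$ and a closed subset $C$ of $N$ contained in $O$, there is
a smooth function $g$ such that $|g - u| < \epsilon$ on $N$ and
$|Y_i g - u_i| < \epsilon$ on $C$.
\end{lemma}
\begin{proof}
In a chart, let $u * \phi$ be a mollification of $u$. Then
\[
Y_i (u * \phi)(x) \: = \: \int du_{x-z}(Y_i(x)) \: \phi(z) \: dz.
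\]
Replacing $Y_i(x)$ by $Y_i(x-z)$ introduces an error that tends to zero locally
uniformly as the support of $\phi$ shrinks. Hence $Y_i(u * \phi) \to u_i$
locally uniformly on $O$. Now take a locally finite partition of unity
$\{\chi_\alpha\}$ with compact supports in charts, and put
$g = \sum \chi_\alpha u^\alpha$, where $u^\alpha$ is a mollification in the
chart for $\chi_\alpha$. On $O$ we have
\[
Y_i g - u_i \: = \: \sum \chi_\alpha (Y_i u^\alpha - u_i) \: + \:
\sum (Y_i \chi_\alpha)(u^\alpha - u).
\]
The lemma follows by taking each $u^\alpha$ fine enough.
\end{proof}

Let $Y$ be a complete smooth vector field on $N$. We call an open set $U$
\emph{absorbing} if every backward orbit of $Y$ enters $U$ and, once in $U$,
remains there. The next proof follows the monotone union argument of Brown
\cite{Brown}.

\begin{lemma} \label{stretch}
If $U$ is absorbing then the inclusion $U \to N$ is isotopic, through
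embeddings, to a diffeomorphism.
\end{lemma}
\begin{proof}
Let $A \subset U$ and $C \subset N$ be compact. Choose $\beta : N \to [0,1]$
that vanishes on $A$ and equals one outside a compact subset of $U$. Let
$\phi_t$ be the flow of $\beta Y$. The set $U$ is also absorbing for $\beta Y$,
so the open sets $\phi_t(U)$ increase with $t$ and exhaust $N$. Choose $T>0$
with $C \subset \phi_T(U)$. The set $\phi_T(U)$ contains $U$, and $\beta Y = Y$
outside $U$. Hence $\phi_T(U)$ is again absorbing for $Y$.

Let $\{A_j\}$ and $\{C_j\}$ be exhaustions of $U$ and $N$ by compact sets whose
interiors cover, with $C_0 = \emptyset$. Let $h_0$ be the inclusion. Suppose
that $h_j : U \to N$ is an embedding whose image is absorbing and contains
$C_j$. Apply the preceding paragraph to this image, with
$A = h_j(A_j) \cup C_j$ and $C = C_{j+1}$, and put
$h_{j+1} = \phi_T \circ h_j$. The sequence $\{h_j\}$ is eventually constant on
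each compact set, so it converges to an embedding $h$. Its image contains $C_j$,
since the later flows fix $C_j$. Concatenating the flows gives an isotopy from
$h_0$ to $h$.
\end{proof}

Note that if $h$ is as in Lemma \ref{stretch} and $X$ is a $k$-frame on $N$
then $h^* X$ is homotopic to $X|_U$.

\begin{lemma} \label{collapse}
Let $K$ be a smooth triangulation of a closed manifold $M$. If a subcomplex $L$
collapses to a subcomplex $L'$ then the inclusion $M - |L| \to M - |L'|$ is
isotopic to a diffeomorphism.
\end{lemma}
\begin{proof}
It is enough to treat an elementary collapse. Then $C = |L| - |L'|$ is the
union of an open simplex $\sigma$ and an open face $\tau$ of codimension one.
It is a smooth submanifold with boundary of $N = M - |L'|$, and is closed in
$N$. It is foliated by the half-open segments that run from $\tau$ to the
opposite vertex of $\sigma$. Take a smooth nonvanishing vector field on $C$
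along these segments, pointing away from $\tau$. Extend it to $N$ and multiply
it by a positive function to make it complete. Then $C$ is forward invariant,
and every backward orbit leaves $C$ through $\tau$. Thus $N - C$ is absorbing.
\end{proof}

\section{The Action Associated to a Triangulation} \label{action}

In this section we construct commuting smooth vector fields on a triangulated
closed manifold, one for each vertex, together with a dilation. We first
replace the barycentric coordinates by smooth functions $f_v$. These give local
submersions to model simplices. We then choose compatible flat connections for
the submersions, and lift vector fields from the models.

Throughout this section and the next, $M$ is a closed $n$-manifold with a
smooth triangulation $K$. We write $V$ for the set of vertices, and identify a
simplex with its set of vertices. We fix weights $a_v \in \R^k$, $v \in V$,
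such that the weights of each $k$-simplex are affinely independent. For
$\xi \in \R^k$, define $y(\xi) \in \R^V$ by
$y(\xi)_v = \langle \xi, a_v \rangle$. There is a $\kappa > 0$ so that for
every $k$-simplex $\tau$ and every $\xi$,
\begin{equation} \label{kappa}
\max_{v, w \in \tau} |\langle \xi, a_v - a_w \rangle| \: \ge \: \kappa |\xi|.
\end{equation}

\subsection{Smooth coordinates}

Let $b_v : M \to [0,1]$ be the barycentric coordinates. They are Lipschitz
functions. For $y \in \R^V$, define vector fields $R_y$ and $S$ on each closed
simplex by
\begin{equation} \label{RS}
R_y b_v \: = \: b_v \Big( y_v - \sum_w b_w y_w \Big), \qquad
S b_v \: = \: b_v \Big( \log b_v - \sum_w b_w \log b_w \Big).
\end{equation}
These vector fields are tangent to all faces, and the definitions agree on
faces. Hence $R_y$ and $S$ are continuous vector fields on $M$. The field $R_y$
translates the differences $\log b_v - \log b_w$ at the rates $y_v - y_w$. The
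flow of $S$ multiplies these differences by $e^t$.

Fix a smooth function $\eta$ on $\R$ that vanishes on $(-\infty, 0]$, has
$\eta' > 0$ on $(0, \infty)$, and satisfies $\eta(1) = 1$. Define positive
constants $c_1$ and $c_0$ by
\[
\eta(c_1) \: = \: \frac{1}{n+1}, \qquad
c_0 \: = \: \frac{c_1}{n+1} \cdot
\frac{\min_{[c_1,1]} \eta'}{\max_{[0,1]} \eta'}.
\]
Choose $\epsilon > 0$ so that
\begin{equation} \label{eps}
\epsilon \: < \: \min \Big( \frac{1}{2n}, \frac{c_0}{4}, \frac{c_1}{4} \Big)
\quad \text{and} \quad
2 \epsilon \, |y(\xi)|_1 \: < \: \kappa |\xi| \ \text{ for all } \xi \neq 0.
\end{equation}
Here $|\cdot|_1$ is the $\ell^1$-norm on $\R^V$.

Put $\ell_v = \log \max (b_v, e^{-5}/(n+1))$ and
$C_v = \{ b_v \ge e^{-4}/(n+1) \}$. Near $C_v$, the functions $R_y \ell_v$ and
$S \ell_v$ are continuous. By Lemma \ref{smoothing}, there are smooth functions
$g_v$ on $M$ with $|g_v - \ell_v| < \epsilon$ such that on $C_v \cap C_w$,
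\begin{equation} \label{approx}
|R_y(g_v - g_w) - (y_v - y_w)| \: \le \: 2 \epsilon |y|_1, \qquad
|S(g_v - g_w) - (\ell_v - \ell_w)| \: \le \: 2 \epsilon.
\end{equation}
There is a unique smooth function $c$ on $M$ such that the functions
$f_v = g_v + c$ satisfy
\begin{equation} \label{normal}
\sum_v \eta(f_v) \: = \: 1.
\end{equation}
In particular, $f_v \le 1$. Put $p_v = \eta'(f_v) / \sum_w \eta'(f_w)$.
Differentiating (\ref{normal}) gives
\begin{equation} \label{df}
df_v \: = \: \sum_w p_w \: d(g_v - g_w).
\end{equation}

\begin{lemma} \label{coords}
Given $x \in M$, put $T(x) = \{ v : f_v(x) \ge -2 \}$.

\noindent a. We have $x \in C_v$ for all $v \in T(x)$. In particular, $T(x)$ is
a simplex of $K$.

\noindent b. The map $(g_v)_{v \in T(x)} : M \to \R^{T(x)}/\R(1, \ldots, 1)$ is
a submersion at $x$.

\noindent c. We have $\max_v f_v(x) \ge c_1$ and
$\sum_v p_v(x) f_v(x) \ge c_0$.
\end{lemma}
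\begin{proof}
If $v \in T(x)$ then $g_v \ge \max_w g_w - 3$ at $x$. As
$\max_w b_w \ge 1/(n+1)$, it follows that $\ell_v \ge -\log(n+1) - 4$. This
proves part a.

Fix $v_0 \in T(x)$ and let $y$ be supported on $T(x) - \{v_0\}$, a set with at
most $n$ elements. By (\ref{approx}), the vector $(R_y(g_v - g_{v_0}))_v$,
indexed by this set, differs from $y$ by at most $2n \epsilon |y|_1$ in the
$\ell^1$-norm. Since $2n\epsilon < 1$, it is an invertible linear function of
$y$. This proves part b.

By part a, at most $n+1$ of the numbers $f_v(x)$ are positive. Part c now
follows from (\ref{normal}) and the definitions of $c_1$ and $c_0$.
\end{proof}

\subsection{Nested flat connections}

For a nonempty subset $\sigma \subset V$ and $s \in (0, 2]$, put
\begin{align*}
P_\sigma(s) \: & = \: \{ x \in M \: : \: f_v(x) > -s \text{ for } v \in \sigma,
\ \ f_w(x) < 0 \text{ for } w \notin \sigma \}, \\
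B_\sigma(s) \: & = \: \Big\{ t \in (-s, \infty)^\sigma \: : \:
\sum_{v \in \sigma} \eta(t_v) = 1 \Big\}.
\end{align*}
The open sets $P_\sigma(s)$ cover $M$, since $x \in P_\sigma(s)$ for
$\sigma = \{ v : f_v(x) > -s \}$. They satisfy
$P_\sigma(s) \cap P_{\sigma'}(s) \subset P_{\sigma \cup \sigma'}(s)$. The
hypersurface $B_\sigma(s)$ is transverse to the vector $(1, \ldots, 1)$. Hence
by Lemma \ref{coords}.b,
\[
f_\sigma \: = \: (f_v)_{v \in \sigma} \: : \: P_\sigma(s) \to B_\sigma(s)
\]
is a submersion. Each ray in the orthant $(-s, \infty)^\sigma$ that issues from
its corner meets $B_\sigma(s)$ exactly once, so $B_\sigma(s)$ is contractible.

By a connection for a submersion we mean a smooth complement to the tangent
bundle of the fibers. It is flat if it is integrable. Suppose that
$\tau \subset \sigma$. On $P_\tau(s) \cap P_\sigma(s)$ the coordinates $f_w$
with $w \in \sigma - \tau$ are negative. Near the corresponding points,
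$B_\sigma(s)$ is the product of $B_\tau(s)$ and an open subset of
$\R^{\sigma - \tau}$. Thus a tangent vector $\zeta$ to $B_\tau(s)$ gives a
tangent vector $(\zeta, 0)$ to $B_\sigma(s)$.

\begin{proposition} \label{connections}
There are an $s \in (0, 2]$ and flat connections $\HH_\sigma$ for the
submersions $f_\sigma : P_\sigma(s) \to B_\sigma(s)$, with the following
property. If $\tau \subset \sigma$ then at each point of
$P_\tau(s) \cap P_\sigma(s)$, the $\HH_\tau$-lift of $\zeta$ equals the
$\HH_\sigma$-lift of $(\zeta, 0)$.
\end{proposition}
\begin{proof}
We use descending induction on $|\sigma|$, and decrease $s$ at each step.
Suppose that compatible connections have been constructed, for some $s$, for
all sets with more than $j$ elements. Let $\tau$ have $j$ elements. Put
$\mu = \max_{w \notin \tau} f_w$ and
\[
O \: = \: \{ x \in P_\tau(s) : \mu(x) > -s \} \: = \:
\bigcup_{\sigma \supsetneq \tau} \big( P_\tau(s) \cap P_\sigma(s) \big).
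\]
On $P_\tau(s) \cap P_\sigma(s)$, the $\HH_\sigma$-lifts of the vectors
$(\zeta, 0)$ form a flat connection for $f_\tau$. The connections obtained from
$\sigma$ and $\sigma'$ agree where both are defined, since both agree with the
one obtained from $\sigma \cup \sigma'$. We obtain a flat connection $\HH'$ on
$O$. Along an $\HH'$-horizontal curve, each function $f_w$ with
$w \notin \tau$ is locally constant wherever it exceeds $-s$. Hence $\mu$ is
locally constant along such a curve.

Choose $s' \in (0, s)$, and a connection $\HH''$ on $P_\tau(s)$ that equals
$\HH'$ on the relatively closed set $\{ \mu \ge -s' \}$. Along an
$\HH''$-horizontal curve, either $\mu$ is a constant greater than $-s'$, or
$\mu \le -s'$ throughout. It follows that a horizontal lift of a compact path
$\gamma$ stays in a set of the form
\[
\{ x \in M \: : \: f_\tau(x) \in \gamma, \ \mu(x) \le m \}, \qquad m < 0.
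\]
This is a compact subset of $P_\tau(s)$. Hence $\HH''$ has parallel transport
along all paths.

Parallel transport along the tracks of a smooth contraction of $B_\tau(s)$
identifies $P_\tau(s)$ with the product of $B_\tau(s)$ and a fiber. Let
$\HH_\tau$ be the product connection. The region $\{ \mu > -s' \}$ is invariant
under parallel transport, and there $\HH'' = \HH'$ is flat. As the base is
simply connected, transport in this region does not depend on the path. Hence
$\HH_\tau = \HH'$ on $\{ \mu > -s' \}$. If $\sigma \supsetneq \tau$ then
$P_\tau(s') \cap P_\sigma(s')$ lies in this region. We do this for all $\tau$
with $j$ elements, using the same $s'$, and replace $s$ by $s'$. This completes
the induction step.
\end{proof}

We fix $s$ and the connections from now on, and drop $s$ from the notation.

\subsection{The vector fields}

Define a diffeomorphism $\theta : (0, \infty) \to \R$ by
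\[
\theta(t) \: = \: t - \exp(\exp(1/t)),
\]
and put $\psi = 1/\theta'$. If $q = t^2 e^{-1/t}$ and $u = \exp(-\exp(1/t))$
then
\[
\psi \: = \: \frac{qu}{1 + qu}, \qquad
\theta \psi \: = \: \frac{q(tu - 1)}{1 + qu}.
\]
Hence $\psi$ and $\theta \psi$ extend by zero to smooth functions on $\R$.

On $\R^\sigma$, consider the smooth vector fields
\[
Z_y \: = \: \sum_{v \in \sigma} y_v \, \psi(t_v) \, \partial_v, \qquad
Z \: = \: \sum_{v \in \sigma} \psi(t_v) \, \partial_v, \qquad
D \: = \: \sum_{v \in \sigma} (\theta \psi)(t_v) \, \partial_v.
\]
In the coordinates $\theta(t_v)$, the first two are translations and the third
is the dilation. Thus $[Z_y, Z_{y'}] = 0$ and $[Z_y, D] = Z_y$, and $Z$ is a
special case of $Z_y$.

The field $Z$ is transverse to the positive level sets of
$\sum_v \eta(t_v)$. For $A$ equal to $Z_y$ or $D$, let $\overline{A}$ be the
projection of $A$ along $Z$ onto these level sets. Since $[A, Z]$ is a multiple
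of $Z$, the bracket $[\overline{A}, \overline{A'}]$ is congruent to $[A, A']$
modulo $Z$. It is also tangent to the level sets. Therefore on $B_\sigma$,
\[
[\overline{Z}_y, \overline{Z}_{y'}] \: = \: 0, \qquad
[\overline{Z}_y, \overline{D}] \: = \: \overline{Z}_y.
\]

These fields have no component along a nonpositive coordinate, and their other
components depend only on the positive coordinates. By Proposition
\ref{connections}, their horizontal lifts to $P_\tau$ and $P_\sigma$ therefore
agree on the overlap when $\tau \subset \sigma$. Comparing both with the lift
to $P_{\sigma \cup \sigma'}$, we see that the lifts to any two sets $P_\sigma$
and $P_{\sigma'}$ agree on the overlap. We obtain smooth vector fields $X_y$
and $E$ on $M$. As the connections are flat,
\begin{equation} \label{brackets}
[X_y, X_{y'}] \: = \: 0, \qquad [X_y, E] \: = \: X_y.
\end{equation}

On the set $\{ f_v > -s \}$ we have
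\begin{equation} \label{Xf}
X_y f_v \: = \: \psi(f_v) \, (y_v - \overline{y}), \qquad
\overline{y} \: = \:
\frac{\sum_w p_w \psi(f_w) \, y_w}{\sum_w p_w \psi(f_w)}.
\end{equation}
Similarly, $E f_v$ vanishes where $f_v = 0$. Hence the flows of $X_y$ and $E$
preserve each set $\{ f_v > 0 \}$. Put
\[
\sigma(x) \: = \: \{ v \: : \: f_v(x) > 0 \}.
\]
This is a simplex of $K$, and it is constant along the flows. Put
$\theta_v = \theta(f_v)$ where $f_v > 0$, and $\theta_v = -\infty$ elsewhere.
For $v, w \in \sigma(x)$ we have, at $x$,
\begin{equation} \label{linear}
X_y (\theta_v - \theta_w) \: = \: y_v - y_w, \qquad
E (\theta_v - \theta_w) \: = \: \theta_v - \theta_w.
\end{equation}

For $\xi \in \R^k$, we abbreviate $X_{y(\xi)}$ to $X_\xi$ and $R_{y(\xi)}$ to
$R_\xi$. The fields $X_\xi$ generate a smooth action of $\R^k$ on $M$. The
element $\xi$ adds $\langle \xi, a_v - a_w \rangle$ to $\theta_v - \theta_w$.
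By (\ref{kappa}), the action is free at every point $x$ with
$\dim \sigma(x) \ge k$.

\section{The Free Part of the Action} \label{free}

In this section we fix a subcomplex $L \subset K$ that contains the
$(k-1)$-skeleton, and consider the set
\[
U \: = \: \{ x \in M \: : \: \sigma(x) \notin L \}.
\]
It is open, it is invariant under $X_\xi$ and $E$, and $\R^k$ acts freely on
it. We identify $U$ with $M - |L|$ and compute the homotopy class of the frame
$X$. We then show that after a conjugation, the action extends smoothly to any
smooth compactification of $U$.

Given numbers $z_v \in [-\infty, \infty)$, $v \in V$, not all equal to
$-\infty$, put
\[
\Lambda(z) \: = \: \min_{\tau \in K - L} \ \max_{v \in \tau} \
\big( \max_w z_w - z_v \big) \ \in \ [0, \infty].
\]
This is a continuous function of $z$. It is unchanged by adding a constant to
$z$, and it is positively homogeneous of degree one.

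\subsection{The diffeomorphism type}

By Lemma \ref{coords}.a, $b_v(x) > 0$ for all $v \in \sigma(x)$. Hence
$U \subset M - |L|$.

\begin{proposition} \label{type}
The inclusion $U \to M - |L|$ is isotopic to a diffeomorphism.
\end{proposition}
\begin{proof}
Put $\rho = \Lambda((\log b_v)_v)$. It is finite exactly on $M - |L|$. There it
is proper and locally Lipschitz, and $S \rho = \rho$ almost everywhere. Put
$\delta = c_1/8$. By Lemma \ref{smoothing}, there is a smooth function
$\widetilde{\rho}$ on $M - |L|$ with $|\widetilde{\rho} - \rho| < \delta$ and
$|S \widetilde{\rho} - \rho| < \delta$. Then $\widetilde{\rho}$ is proper, and
$S \widetilde{\rho} > 0$ on $\{ \widetilde{\rho} \ge 3 \delta \}$.

Suppose that $\widetilde{\rho}(x) \le 3 \delta$. Then $\rho(x) < 4 \delta$, so
there is a simplex $\tau \notin L$ such that
$\log b_v > \max_w \log b_w - 4 \delta$ at $x$ for all $v \in \tau$. For such
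$v$, Lemma \ref{coords}.c gives $f_v(x) > c_1 - 4 \delta - 2 \epsilon > 0$.
Hence $\{ \widetilde{\rho} \le 3 \delta \} \subset U$.

Next, suppose that $f_v(x) = 0$. By (\ref{df}), (\ref{approx}) and Lemma
\ref{coords}, at $x$ we have
\[
S f_v \: \le \: \sum_w p_w (f_v - f_w) + 4 \epsilon \: \le \:
- c_0 + 4 \epsilon \: < \: 0.
\]

Choose a smooth vector field $Y$ on $M - |L|$, close enough to $S$ that
$Y \widetilde{\rho} > 0$ on $\{ \widetilde{\rho} \ge 3 \delta \}$ and
$Y f_v < 0$ on $\{ f_v = 0 \}$ for each $v$. After multiplying $Y$ by a
positive function, we may assume that it is complete. By the first inequality,
every backward orbit enters $U$. By the second, $\sigma(x)$ can only grow along
a backward orbit. Thus $U$ is absorbing, and Lemma \ref{stretch} applies.
\end{proof}

\subsection{The homotopy class}

\begin{proposition} \label{class}
On $U$, the maps $\xi \mapsto X_\xi$ and $\xi \mapsto R_\xi$ are homotopic
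$k$-frames.
\end{proposition}
\begin{proof}
There is a bundle map $R' : M \times \R^k \to TM$ such that
\[
R'_\xi (g_v - g_w) \: = \: \langle \xi, a_v - a_w \rangle
\quad \text{wherever } f_v \ge 0 \text{ and } f_w \ge 0.
\]
Indeed, these equations can be solved locally by Lemma \ref{coords}.b, and the
local solutions can be patched with a partition of unity. We show that the
linear homotopies from $R$ to $R'$, and from $R'$ to $X$, consist of frames on
$U$. Fix $x \in U$ and $\xi \neq 0$. Put $\alpha_v = \langle \xi, a_v \rangle$.

By (\ref{kappa}), there are $v, w \in \sigma(x)$ with
$|\alpha_v - \alpha_w| \ge \kappa |\xi|$. By (\ref{eps}) and (\ref{approx}),
any convex combination of $R_\xi$ and $R'_\xi$, applied to $g_v - g_w$, differs
from $\alpha_v - \alpha_w$ by less than $\kappa |\xi|$. Hence it is nonzero.

By (\ref{df}) and (\ref{Xf}), for $v \in \sigma(x)$ we have
\[
R'_\xi f_v \: = \: \alpha_v - m', \qquad
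X_\xi f_v \: = \: \psi(f_v) (\alpha_v - m),
\]
where $m$ and $m'$ are weighted averages of $\{ \alpha_w \}_{w \in \sigma(x)}$.
Suppose that $(1 - \lambda) R'_\xi + \lambda X_\xi$ vanishes at $x$, for some
$\lambda \in (0, 1]$. Then each $\alpha_v$ with $v \in \sigma(x)$ is a convex
combination of $m$ and $m'$ in which $m$ has positive weight. If $m < m'$ then
all of these $\alpha_v$ are less than $m'$, which is impossible for an average.
The case $m > m'$ is excluded in the same way. Thus $\alpha_v = m$ for all
$v \in \sigma(x)$, contradicting (\ref{kappa}).
\end{proof}

\subsection{Slowing down at infinity}

\begin{lemma} \label{growth}
Given a nondecreasing function $m$ on $\R$, there is a smooth nondecreasing
function $h$ on $\R$ that vanishes on $(-\infty, 1]$ and such that
$h(r) \ge m(r)$ for all large $r$, and
$|h^{(i)}| \le A_i (1 + h)^{4i}$ for all $i \ge 1$, with constants $A_i$.
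\end{lemma}
\begin{proof}
Let $\chi$ be a smooth nondecreasing function that equals $0$ on
$(-\infty, 0]$ and $1$ on $[1, \infty)$. For $j \ge 1$, choose $z_j \ge 0$ with
$z_j \ge m(j+4)$ and $z_{j+1} \ge z_j + 1$. For $z \ge 0$, put
\[
H(z) \: = \: 2 + \arctan z + \sum_{j \ge 1} \chi(z - z_j).
\]
Then $H(z) \to \infty$, $H' \ge 1/(1 + z^2)$, and each derivative of $H$ is
bounded. The $i$-th derivative of $H^{-1}$ is a polynomial in the derivatives
of $H$, divided by $(H')^{2i-1}$. Hence $H^{-1}$ satisfies the required bounds.
Since $H(z_j) < j + 3$, we have $H^{-1}(r) \ge z_j \ge m(r)$ for
$r \in [j+3, j+4]$. We take $h$ to agree with $H^{-1}$ for large $r$.
\end{proof}

\begin{proposition} \label{slow}
Let $N$ be a compact smooth manifold, possibly with boundary. Let
$F \subset N$ be a closed set containing $\partial N$, and let
$j : U \to N - F$ be a diffeomorphism. Then there is a diffeomorphism $\Phi$ of
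$U$, isotopic to the identity, such that the vector fields $j_* \Phi^* X_\xi$
extend by zero to smooth vector fields on $N$. The extensions vanish to
infinite order along $F$.
\end{proposition}
\begin{proof}
The function $r_0 = \Lambda((\theta_v)_v)$ is finite exactly on $U$. There it
is proper and locally Lipschitz. By (\ref{linear}), $E r_0 = r_0$ almost
everywhere. By Lemma \ref{smoothing}, there is a smooth proper function $r$ on
$U$, bounded below, such that $E r > 0$ on $\{ r \ge 1 \}$.

Let $h$ be as in Lemma \ref{growth}, for a function $m$ to be chosen. Put
$u = h \circ r$, so that $E u \ge 0$. Let $\phi_t$ be the flow of $E$ and put
\[
\Phi(x) \: = \: \phi_{u(x)}(x).
\]
On the orbit $t \mapsto \phi_t(x)$, the map $\Phi$ is the change of parameter
$t \mapsto t + u(\phi_t(x))$, whose derivative is at least one. Hence $\Phi$ is
a bijection of $U$. Its differential is
$d\Phi(\zeta) = d\phi_u (\zeta + du(\zeta) E)$, which is invertible because
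$1 + E u > 0$. Thus $\Phi$ is a diffeomorphism. Replacing $u$ by $\lambda u$,
for $\lambda \in [0,1]$, gives an isotopy to the identity.

By (\ref{brackets}), $d\phi_t (X_\xi) = e^t X_\xi$. Solving
$d\Phi(\Phi^* X_\xi) = X_\xi \circ \Phi$, we find that
\begin{equation} \label{slowed}
\Phi^* X_\xi \: = \: e^{-h(r)} \left( X_\xi \: - \:
\frac{h'(r) \, X_\xi r}{1 + h'(r) \, E r} \: E \right).
\end{equation}
Use $j$ to regard all of these objects as living on $N - F$, and fix a
Riemannian metric on $N$. The denominator in (\ref{slowed}) is at least one.
The function $r$ is proper, and $X_\xi$, $E$ and $r$ do not depend on $h$.
Hence there are nondecreasing functions $M_i \ge 1$, independent of $h$, such
that for $|\xi| \le 1$,
\[
|\nabla^i (\Phi^* X_\xi)| \: \le \: M_i(r) \,
\Big( 1 + \sum_{l=1}^{i+1} |h^{(l)}(r)| \Big)^{i+1} e^{-h(r)}.
\]
We choose $m$ so that $m(r) = 2 \log ( r \max_{i \le r} M_i(r) )$ for
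$r \ge 1$. For fixed $i$ and large $r$, the right-hand side is then bounded by
a polynomial in $h(r)$ times $r^{-1} e^{-h(r)/2}$. This tends to zero as
$r \to \infty$. Thus all derivatives of $\Phi^* X_\xi$ tend to zero at $F$,
which proves the proposition.
\end{proof}

The extended vector fields commute, and they are complete because $N$ is
compact and they vanish on $\partial N$. They generate a smooth action of
$\R^k$ on $N$ that fixes $F$ pointwise and is free on $N - F$.

\section{Proofs of the Theorems} \label{proofs}

In this section we choose the triangulation, the subcomplex and the weights
that are needed for Theorem \ref{main}. We then deduce Theorem \ref{closed} and
give examples.

\subsection{The subcomplex}

We use the following theorem of Benedetti \cite{Benedetti}, which builds on
work of Gallais \cite{Gallais}. Let $W$ be a compact smooth $n$-manifold with a
handle decomposition that has $n_i$ handles of index $i$. Then any smooth
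triangulation of $W$ has an iterated barycentric subdivision that carries a
boundary-critical discrete Morse function with exactly $n_i$ critical interior
simplices of dimension $n-i$. In combinatorial terms, there is an acyclic
matching on the simplices not contained in $\partial W$, in which each matched
pair consists of a simplex and a face of codimension one, and exactly $n_i$
simplices of dimension $n - i$ are unmatched.

\begin{lemma} \label{subcomplex}
Let $W$ be as in Theorem \ref{main}. Any smooth triangulation of $W$ has an
iterated barycentric subdivision with a subcomplex $L_0$ that contains
$\partial W$ and the $(k-1)$-skeleton, and collapses to $\partial W$.
\end{lemma}
\begin{proof}
In the matching just described, every unmatched interior simplex has dimension
at least $k$. Let $L_0$ consist of $\partial W$, the $(k-1)$-skeleton, and the
$k$-simplices that are matched with $(k-1)$-simplices. This is a subcomplex.
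The matching restricts to an acyclic matching of the simplices of $L_0$ outside
$\partial W$, with no simplex left over. Hence $L_0$ collapses to $\partial W$
\cite{Forman}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $M$ be the double of $W$. Using a collar, we may assume that the given
frame is the restriction of a frame on an open collar neighborhood $W^+$ of $W$
in $M$. No component of $W^+$ is closed, since $W$ has no handle of index $n$.

Phillips' theorem \cite{Phillips} says that on a manifold with no closed
component, every fiberwise surjective bundle map from the tangent bundle to
$\R^k$ is homotopic, through such maps, to the differential of a submersion. We
apply it to a left inverse of the frame. The right inverses of a linear
surjection form an affine space, as do the left inverses of a linear injection.
Hence the given frame is homotopic to a frame $Y$ such that $dG(Y_\xi) = \xi$,
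for some submersion $G : W^+ \to \R^k$.

Choose a smooth triangulation of $M$ in which $W$ is a subcomplex. After a
suitable subdivision, the simplexwise linear interpolation $A$ of $G$ on $W$ is
$C^1$-close to $G$ on each simplex \cite[Section 9]{Munkres}. We may therefore
assume that on each closed $n$-simplex of $W$,
\begin{equation} \label{positive}
\langle dA(Y_\xi), \xi \rangle \: > \: 0 \quad \text{for all } \xi \neq 0.
\end{equation}
Now pass to an iterated barycentric subdivision $K$ as in Lemma
\ref{subcomplex}, without changing the map $A$. For the vertices $v$ of $K$ in
$W$, let $a_v$ be a small generic perturbation of $A(v)$. Choose the other
weights generically. Then the weights of each $k$-simplex are affinely
independent. We replace $A$ by $\sum_v b_v a_v$. Condition (\ref{positive})
persists if the perturbation is small enough.

Let $L$ be the union of $L_0$ and the subcomplex $M - \Int W$. It contains the
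$(k-1)$-skeleton of $K$ and collapses to $M - \Int W$. Construct $X$ and $U$ as
in Sections \ref{action} and \ref{free}. By Proposition \ref{type} and Lemma
\ref{collapse}, the inclusion $U \to \Int W$ is isotopic to a diffeomorphism
$j$. By Proposition \ref{slow}, with $N = W$ and $F = \partial W$, the fields
$j_* \Phi^* X_\xi$ generate a smooth action on $W$. It is free on $\Int W$, and
its generators vanish to infinite order along $\partial W$.

It remains to identify the homotopy class. By (\ref{RS}), on any $n$-simplex we
have
\[
\langle dA(R_\xi), \xi \rangle \: = \:
\sum_v b_v \langle \xi, a_v \rangle^2 \: - \:
\Big( \sum_v b_v \langle \xi, a_v \rangle \Big)^2.
\]
This is the variance of $\langle \xi, a_v \rangle$ with respect to the
probabilities $b_v$. For $\xi \neq 0$, it is positive off the $(k-1)$-skeleton.
Together with (\ref{positive}), this shows that the linear homotopy from $R$ to
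$Y$ consists of frames on $M - |L|$. Using Proposition \ref{class}, we obtain
homotopies of frames on $U$,
\[
\Phi^* X \: \simeq \: X \: \simeq \: R \: \simeq \: Y|_U \: \simeq \: j^* Y.
\]
Hence $j_* \Phi^* X$ is homotopic to $Y$ on $\Int W$. This proves the theorem.
\qed

\subsection{Proof of Theorem \ref{closed}}

For part a, let $L$ be the $(k-1)$-skeleton of the given triangulation and
choose generic weights. By Proposition \ref{type}, $U$ is diffeomorphic to
$M - |L|$. Apply Proposition \ref{slow} with $N = M$ and $F = |L|$.

For part b, Smale's theorem \cite[Theorem 6.1]{Smale} gives a handle
decomposition of $M$ with one handle of index $0$ and no handles of index
$1, \ldots, k-1$. Turning it upside down, we see that the complement $W$ of the
open $0$-handle satisfies the hypothesis of Theorem \ref{main}. As in the proof
of that theorem, there is a set $U$ of the kind considered in Section
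\ref{free} that is diffeomorphic to $\Int W$, and hence to the complement of a
point $x_0 \in M$. Apply Proposition \ref{slow} with $N = M$ and
$F = \{ x_0 \}$. \qed

\bigskip
\noindent
{\bf Example 1 :} Let $M$ be a closed $n$-manifold with $w_{n-k}(M) \neq 0$,
and let $N$ be the complement of the $(k-1)$-skeleton of a triangulation. By
duality, the restriction $H^{n-k}(M; {\mathbb Z}/2) \to
H^{n-k}(N; {\mathbb Z}/2)$ is injective. Hence $N$ has span at most $k$. By
Theorem \ref{closed}.a, its rank and its span both equal $k$.

\medskip
\noindent
{\bf Example 2 :} The complements of a point in the complex, quaternionic and
octonionic projective planes have rank $2$, $4$ and $8$, respectively. In the
complex case an action is classical, namely the one generated by a principal
nilpotent matrix. None of these free actions can be proper. A proper free
action would split the manifold as $Q \times \R^k$, with $Q$ a homotopy
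$k$-sphere, and then $w_k$ would vanish.

\medskip
\noindent
{\bf Example 3 :} The total space of a real vector bundle of rank $k$ over a
closed manifold has a smooth free $\R^k$-action, even if the bundle has no
nonvanishing section. A smooth complex affine variety of complex dimension $m$
is the interior of a compact handlebody with handles of index at most $m$. It
therefore has a smooth free $\R^m$-action in every homotopy class of
$m$-frames.

\medskip
\noindent
{\bf Remark :} The dimension $k-1$ in Theorem \ref{closed}.a cannot be lowered
in general. If $M$ has a $k$-frame outside a complex of dimension at most
$k-2$ then $w_{n-k+1}(M) = 0$. Likewise, the fixed point in Theorem
\ref{closed}.b cannot be removed when $\chi(M) \neq 0$.

\end{document}
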